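\documentclass{amsart}
\usepackage{amssymb}

\title[Limit sets of invariant Fatou components]{Invariant Fatou components with more than one limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Let $\Omega$ be an invariant Fatou component of an automorphism of $\CC^2$. It has been an open question whether limits of the iterates on $\Omega$ can have different images in $\CC^2$, and whether constant and non-constant limits can occur together. We show that both can happen. In our examples the orbits approach a line of fixed points while drifting along it, and the drift changes direction infinitely many times. The orbits are unbounded.
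\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long term behavior of orbits in an invariant Fatou component of a holomorphic automorphism of $\CC^2$. In one variable, the iterates on an invariant Fatou component either converge to a single point or form a rotation. In two variables the recurrent components are well understood (see \cite{BS}, \cite{FS1}, \cite{ABFP}, \cite{Bo}), but the non-recurrent ones are not. The main obstacle is that different subsequences of the iterates might converge to maps with different images (see \cite{We}, \cite{JL}, \cite{LP}).

We show that for automorphisms of $\CC^2$ this does occur. Let $\Lambda=\{(z,w)\in\CC^2: w=0\}$.

\begin{theorem}\label{mixed}
There is an automorphism $F$ of $\CC^2$, fixing $\Lambda$ pointwise, with an invariant non-recurrent Fatou component $\Omega$ such that:
\begin{itemize}
\item[(1)] for every $x\in\RR$ there is a constant limit map on $\Omega$ whose value $(z,0)$ satisfies $\Ree z=x$;
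\item[(2)] there is a limit map of rank one, whose image is an open subset of $\Lambda$;
\item[(3)] the constant $[1:0:0]\in\PP^2\setminus\CC^2$ is a limit map.
\end{itemize}
\end{theorem}

Uniqueness also fails when there are no limit maps of positive rank:

\begin{theorem}\label{constant}
There is an automorphism of $\CC^2$, fixing $\Lambda$ pointwise, with an invariant non-recurrent Fatou component on which all limit maps are constant and {\rm(1)} and {\rm(3)} hold.
\end{theorem}

Let us fix the terminology and compare these statements with earlier work.

The \textit{Fatou set} of $F$ is the largest open set on which the iterates $F^n$, $n\geq0$, form a normal family of maps to $\PP^2$. A component $\Omega$ of this set is \textit{invariant} if $F(\Omega)=\Omega$. A \textit{limit map} is a locally uniform limit $h=\lim F^{n_j}$ on $\Omega$ with $n_j\to\infty$. Its image $h(\Omega)$ is a \textit{limit set}, and its \textit{rank} is the maximal rank of $dh$. The component is \textit{recurrent} if some orbit in $\Omega$ accumulates at a point of $\Omega$.

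For non-recurrent components, Lyubich and Peters proved two results. The first takes uniqueness of the limit set as a hypothesis.

\begin{theorem}[\cite{LP}]
Let $\Omega$ be an invariant non-recurrent Fatou component of a holomorphic endomorphism of $\PP^2$, with a unique limit set. Then this set is a point, or an immersed disk, punctured disk or annulus on which the map is an irrational rotation.
\end{theorem}

The second obtains uniqueness from a bound on the Jacobian.

\begin{theorem}[\cite{LP}]
Let $F$ be a H\'enon map of degree $d$ with $|\det dF|<d^{-2}$. On an invariant non-recurrent Fatou component with bounded orbits, the iterates converge to a semi-parabolic fixed point.
\end{theorem}

For general automorphisms of $\CC^2$ the problem was studied by Jupiter and Lilov \cite{JL}. They showed that if all limit maps are constant, then apart from special cases there is only one. There are components with many limit maps of rank one and a single limit set \cite{BBP}. There are also escaping components with two limit maps \cite{BSZ}, and with two disjoint limit sets \cite{BBS}; in these last examples all limit sets lie in the line at infinity. To our knowledge, no invariant component was known with two different limit sets in $\CC^2$, or with limit maps of two different ranks.

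Our orbits are unbounded, and the construction needs this. We do not settle the uniqueness question for components with bounded orbits, and in particular not for H\'enon maps or for endomorphisms of $\PP^2$.

The starting point is the mechanism by which Vivas \cite{Vi} produces basins along irregular characteristic directions; we recall it in Section 2. Three other ideas are borrowed. Slow motion along a curve of fixed points is compared with a vector field, as in Abate and Tovena \cite{AT}. Longer and longer passages are governed by a return map with an attracting fixed point, as in the wandering domains of \cite{ABDPR}. Vector fields are split into complete ones, as in Anders\'en and Lempert \cite{AL}. Oscillating orbits in \textit{wandering} components go back to Forn\ae ss and Sibony \cite{FS2}.

In Section 3 we find a vector field that reverses the drift, and we build the automorphism from it. Section 4 contains the main lemma. Theorem \ref{constant} is proved in Section 5 and Theorem \ref{mixed} in Section 6.

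\section{Background: Drift and First Integrals}

The model map in \cite{Vi} is $(x,y)\mapsto(x+1,y+1/x)$. In the variables $z=y$, $w=1/x$ it reads
$$z_1=z+w,\qquad w_1=w-w^2+O(w^3).$$
Orbits tend to the line of fixed points $\Lambda$. They do not converge to a point of it, because $\sum w_n$ diverges. They are controlled by the almost invariant function $y-\log x$, whose errors can be summed along an orbit.

We keep this scheme, starting from the shear $(z+w,w)$. At places further and further out on the real axis we add terms of higher order in $w$. Each of them sends an orbit of one particular speed back with a smaller speed, and lets slower orbits go through. Because the steps tend to zero, a point and its image follow the same route, so the resulting Fatou component is invariant.

Put $E(\zeta)=1/\cosh\zeta$. On the strip $\Sigma=\{|\Imm\zeta|\leq1/2\}$ we have
\begin{equation}\label{E}
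|\arg E|\leq\tfrac12,\qquad e^{-|\Ree\zeta|}\leq|E|\leq3e^{-|\Ree\zeta|},\qquad |E'|\leq|E|<2.
\end{equation}
Given holomorphic functions $a(W)$ and $b(W)$, consider the vector field
$$Z:\qquad \dot\zeta=W+E(\zeta)a(W),\qquad \dot W=E'(\zeta)b(W).$$
Along its trajectories the variables $s=E(\zeta)$ and $W$ satisfy
\begin{equation}\label{leaf}
\frac{dW}{ds}=\frac{b(W)}{W+sa(W)}.
\end{equation}
Let $I(s,W)$ be the value at $0$ of the solution of \eqref{leaf} through $(s,W)$, continued along the segment from $s$ to $0$. Wherever it is defined, $I(E(\zeta),W)$ is a first integral of $Z$, and $I(0,W)=W$. It plays the role of $y-\log x$.

\section{\textbf{Reversing the drift}}

\begin{lemma}\label{reflector}
There are polynomials $a\in W^2\CC[W]$ and $b\in W^3\CC[W]$, numbers $0<q<10^{-8}$ and $m\in\CC$ with $1/2<|m|<3/5$, and positive constants $c<1/10$, $\delta<c/2$, $C_0$, $L$, $T$ with
\begin{equation}\label{Lbig}
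3e^{1-L}<c/2,\qquad 20C_0e^{1-L}<q\delta,
\end{equation}
such that the following hold.
\begin{itemize}
\item[(i)] On $\{|s|<2,\ |W|<q/2\}$ the function $I$ is holomorphic and
$$|I-W|+|W+sa-I|\leq q\delta|s||W|^2.$$
\item[(ii)] For $W_0\in\{1,-q\}$, on $\{|s|<c,\ |W-W_0|<c|W_0|\}$ the function $I$ is holomorphic and
$$|I-W|+|W+sa-I|\leq C_0|s||W_0|.$$
\item[(iii)] Write $V=I(E(\zeta),W)$ on $\{|\zeta+L|<1/2,\ |W-1|<c/2\}$, and let $\Gamma=\{|\zeta+L|\leq\delta,\ V=1\}$. The trajectories of $Z$ that start in $\Gamma$ stay, for $0\leq t\leq T$, in
$$\{-L-1<\Ree\zeta<0,\ |\Imm\zeta|<1/8,\ |W|<3/2\},$$
and at time $T$ they lie in $\{|\zeta+L|<3q\delta,\ |W+q|<cq/2\}$.
\item[(iv)] For a trajectory that starts near $\Gamma$, the value of $I$ at time $T$ is $-q\varrho(V)$, where $\varrho$ is holomorphic near $1$, $\varrho(1)=1$ and $\varrho'(1)=m$.
\end{itemize}
\end{lemma}

By \eqref{Lbig} and (ii), $|I-W|<q\delta$ for $|\zeta+L|<1/2$ and $|W-1|<c$. So $(\zeta,V)$ are coordinates on the set in (iii), and their range contains $\{|\zeta+L|<1/2,\ |V-1|<c/4\}$.

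\begin{proof}
We first solve the problem with $a,b$ defined only near an arc, and then approximate.

\textit{Step 1: an explicit trajectory.} Let $q_0=10^{-9}$ and
$$\gamma(\theta)=\frac{1-q_0}2+\frac{1+q_0}2e^{i\pi\theta},\qquad \sigma(\theta)=\theta(1-\theta).$$
The arc $\gamma([0,1])$ joins $1$ to $-q_0$ in $\{q_0\leq|W|\leq1\}$, and $\theta$ is a holomorphic coordinate near it. For $t_1,t_2\geq0$ and an integer $N$ put
$$\ell=1+(q_0^{-1}-1)\theta+\sigma\,(t_1+t_2\theta^N),\qquad \alpha=\frac{\sigma'/\ell-\gamma}{\sigma}.$$
Then $\ell>0$ on $[0,1]$. The numerator of $\alpha$ vanishes at $0$ and $1$, so $\alpha$ is holomorphic near $[0,1]$. Define $a_0,b_0$ near the arc by $a_0\circ\gamma=\alpha$ and $b_0\circ\gamma=\gamma'/\ell$. The corresponding field is
$$\dot\zeta=\gamma+E\alpha,\qquad \dot\theta=E'/\ell.$$
Along its trajectories $ds/d\theta=\ell\,(\gamma+s\alpha)$. This equation is linear, with solutions
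\begin{equation}\label{linear}
s=\sigma(\theta)+d\exp\int_0^\theta\ell\alpha,\qquad d\in\CC.
\end{equation}
For $d=0$ we obtain a trajectory with $\zeta$ real and negative, on which
\begin{equation}\label{real}
E(\zeta)=\sigma(\theta),\qquad \dot\theta=\sigma\sqrt{1-\sigma^2}\,/\ell,\qquad \dot\zeta=\sigma'/\ell.
\end{equation}
As $t$ runs through $\RR$, $\theta$ increases from $0$ to $1$. Meanwhile $\zeta$ increases from $-\infty$ to a value less than $-2$ and then decreases to $-\infty$. The speed $\dot\zeta$ tends to $1$ as $t\to-\infty$ and to $-q_0$ as $t\to+\infty$.

\textit{Step 2: the multiplier.} Let $J=\int_0^1\ell\alpha$. For small $d$ the function \eqref{linear} vanishes at $\theta_-=-d+O(d^2)$ and at $\theta_+=1+de^J+O(d^2)$. The values of $I$ at the two ends of this leaf are $\gamma(\theta_-)$ and $\gamma(\theta_+)$. Since $\gamma'(1)=-\gamma'(0)$, the map $R_0:\gamma(\theta_-)\mapsto\gamma(\theta_+)$ satisfies
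$$R_0(1)=-q_0,\qquad R_0'(1)=e^J.$$
Now
$$J=J_0-t_1\int_0^1\gamma-t_2\int_0^1\theta^N\gamma,$$
where $J_0$ does not depend on $t_1,t_2,N$. Both integrals have positive imaginary part. The first has positive real part, and for large $N$ the second has negative real part. So the possible values of $J$ contain a ray in every vertical line. We choose $t_1,t_2$ with $e^J=0.55\,iq_0$.

\textit{Step 3: the constants.} Fix a compact neighborhood $K$ of the arc, with connected complement and disjoint from $D=\{|W|\leq0.6q_0\}$, near which $a_0,b_0$ are holomorphic. Equation \eqref{leaf} is regular at $(0,1)$ and $(0,-q_0)$. So there are $c$ and $C_0$ such that (ii) holds for all $a,b$ close to $a_0,b_0$ on $K$ and all $q$ close to $q_0$.

The equation for $\theta$ in \eqref{real} is holomorphic near $[0,1]$. Hence for small $\delta$ our trajectory extends to the times $t+\tau$ with $t\in\RR$ and $|\tau|\leq2\delta$. There $W$ lies in the interior of $K$, $|W|<3/2$, and $|\zeta(t+\tau)-\zeta(t)|<1/10$.

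For large $L$ let $t_-<t_+$ be the real times at which $\zeta=-L$, and put $T=t_+-t_-$. As $L\to\infty$ we have, uniformly for $|\tau|\leq2\delta$,
$$(\zeta+L,W)(t_-+\tau)\to(\tau,1),\qquad (\zeta+L,W)(t_++\tau)\to(-q_0\tau,-q_0).$$
So for large $L$ each point of $\Gamma$ is reached at a time $t_-+\tau$ with $|\tau|\leq3\delta/2$. Thus \eqref{Lbig} and (iii) hold for $a_0,b_0,q_0$. We fix such an $L$.

\textit{Step 4: approximation.} By Runge's theorem, approximate $a_0/W^2$ and $b_0/W^3$ on $K$ by polynomials that are arbitrarily small on $D$. Multiplying by $W^2$ and $W^3$ gives $a$ and $b$.

Near $\Gamma$, the value of $I$ at time $T$ is a first integral, so it is a function $R(V)$. As the approximation improves, $R\to R_0$ near $1$. Since $\Imm R_0$ changes sign at $1$ along the real axis, there are real numbers $W_*\to1$ with $R(W_*)$ real.

Replace $a(W)$ by $a(W_*W)/W_*$, $b(W)$ by $b(W_*W)/W_*^2$, and $T$ by $W_*T$. This is a rescaling of $W$ and of time, and it replaces $R(V)$ by $R(W_*V)/W_*$. Now $R(1)$ is real. Put $q=-R(1)$ and $\varrho=-R/q$. For a close approximation, $q$ is close to $q_0$ and $|\varrho'(1)|$ is close to $0.55$, so (iv) holds. The conditions \eqref{Lbig}, (ii) and (iii) persist. Finally (i) follows from \eqref{leaf}, because $a/W^2$ and $b/W^3$ are as small as we like on $\{|W|\leq0.55q_0\}$.
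\end{proof}

We now place copies of this field along the real axis. Let $M_k$ be any real sequence with
\begin{equation}\label{M}
M_1\geq1,\qquad M_k-M_{k-1}\geq k^2,\qquad M_k=O(|m|^{-k}).
\end{equation}
In particular $M_k=O(2^k)$. Put $p_k=(-1)^kM_k$ and $g_k=(-q)^k$, and define
$$X_k=g_kE(z-p_k)\,a(w/g_k)\,\partial_z+g_k^2E'(z-p_k)\,b(w/g_k)\,\partial_w,\qquad Y_k=w\partial_z+X_k.$$
In the coordinates
$$\zeta_k=(-1)^kz-M_k,\qquad W_k=w/g_k$$
we have $Y_k=q^kZ$. Let
$$S_j=\{z:\ |\Imm z|\leq1/4,\ \ |\Ree z-p_j|\leq|\Ree z-p_i|+1\text{ for all }i\}.$$
From now on, the constants in $O(\cdot)$ do not depend on the indices or on the point.

\begin{lemma}\label{auto}
There is an automorphism $F$ of $\CC^2$, fixing $\Lambda$ pointwise, with the following property. For large $k$, $j\leq k$, $z\in S_j$ and $|w|\leq2q^k$, we have in the coordinates $(z,w/q^k)$
$$F=\mathrm{Id}+Y_j+O(q^k\varepsilon_k),\qquad \varepsilon_k=(16q)^k.$$
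\end{lemma}

\begin{proof}
Write $a=\sum a_\nu W^\nu$ and $b=\sum b_\nu W^{\nu+1}$. These are finite sums over $\nu\geq2$. Near $\Sigma\times\CC$,
$$\sum_kX_k=\sum_\nu w^\nu\big(a_\nu\varphi_\nu\,\partial_z+b_\nu\varphi_\nu'\,w\partial_w\big),\qquad \varphi_\nu=\sum_kg_k^{1-\nu}E(z-p_k).$$
The series converge because $M_k\geq k^3/3$.

For a function $f(z)$ let $H_\nu[f]=w^\nu\big(f\partial_z-\nu^{-1}f'w\partial_w\big)$. This is linear in $f$, and $zH_\nu[f]-H_\nu[zf]=\nu^{-1}fw^{\nu+1}\partial_w$. Hence the $\nu$-th term above equals
$$H_\nu[f_1]+zH_\nu[f_2],\qquad f_2=(a_\nu+\nu b_\nu)\varphi_\nu',\qquad f_1=a_\nu\varphi_\nu-zf_2.$$
Put
$$\Theta_\nu(z)=\sum_kM_kq^{k(1-\nu)}E\big((z-p_k)/2\big).$$
By \eqref{E} all terms have argument at most $1/2$ in modulus on $\Sigma$. So $|\Theta_\nu|$ is comparable to the sum of their moduli. It follows that $\Theta_\nu=O(e^{|\Ree z|/2})$ and $|f_1|+|f_2|=O(|\Theta_\nu|)$ on $\Sigma$. Choose a multiple $\psi$ of $\Theta_\nu$ by a positive constant such that $|f_1|,|f_2|\leq|\psi|/2$. The $\nu$-th term is then
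\begin{equation}\label{split}
H_\nu[\psi+f_1]-H_\nu[\psi]+zH_\nu[\psi+f_2]-zH_\nu[\psi].
\end{equation}
Each function in brackets has positive real part on $\Sigma$. So it is of the form $e^{\nu\chi}$ with $\Imm\chi$ bounded, and $\chi'$ is bounded on $\{|\Imm z|\leq3/8\}$.

By Arakelian's theorem (see \cite{RR}), a function that is continuous on a closed strip and holomorphic inside is a uniform limit of entire functions. Apply this to $e^{z^2}\chi$. We get an entire function $\tilde\chi$ with $|\tilde\chi-\chi|\leq|e^{-z^2}|$ on $\Sigma$, and therefore
$$|\tilde\chi-\chi|+|\tilde\chi'-\chi'|=O\big(e^{-(\Ree z)^2/2}\big)\qquad\text{for }|\Imm z|\leq3/8.$$
In the global coordinates $(z,u)=(z,we^{\tilde\chi(z)})$, the fields $H_\nu[e^{\nu\tilde\chi}]$ and $zH_\nu[e^{\nu\tilde\chi}]$ are $u^\nu\partial_z$ and $zu^\nu\partial_z$. They are complete and vanish on $\Lambda$. Replace each $\chi$ by $\tilde\chi$ in \eqref{split}. Let $F$ be the composition, in any order, of the time one maps of $w\partial_z$ and of the finitely many fields obtained in this way, taken with their signs.

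To estimate $F$ we use the coordinates $(z,w/q^k)$ on the larger set
$$|\Imm z|\leq3/8,\qquad |\Ree z-p_j|\leq|\Ree z-p_i|+3\ \text{ for all }i,\qquad |w|\leq3q^k.$$
On this set $z=O(2^k)$, and $|\Ree z-p_i|\geq(i^2-3)/2$ for $i\neq j$, by \eqref{M}. This gives
$$\sum_{i\neq j}X_i=O(q^{2k}),\qquad w^\nu\Theta_\nu=O(M_kq^k).$$
So each of our complete fields is $O((4q)^k)$. By the Cauchy estimates, on the smaller set $F-\mathrm{Id}$ equals their sum up to $O((4q)^{2k})=O(q^k\varepsilon_k)$. Replacing $\chi$ by $\tilde\chi$ changed this sum by
$$O\big((1+|z|)\,|w|^2e^{|\Ree z|/2-(\Ree z)^2/2}\big)=O(q^{2k}).$$
The unchanged sum is $Y_j+\sum_{i\neq j}X_i$, and the lemma follows.
\end{proof}

\section{\textbf{Passage along the line}}

Let $V_k=I(E(\zeta_k),W_k)$ be the coordinate of Lemma \ref{reflector}(iii) at $p_k$. For large $k$ define the bidisk
$$B_k=\{|\zeta_k+L|<\delta,\ |V_k-1|<r_k\},\qquad r_k=\frac{\delta}{10M_{k+1}}.$$
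Put
$$A_k=\lfloor T/q^k\rfloor,\qquad N_k=\lfloor(M_k+M_{k+1}-2L)/q^{k+1}\rfloor.$$
We call the first $A_k$ steps of an orbit starting in $B_k$ the $k$-th \textit{turn}, and the next $N_k$ steps the $k$-th \textit{flight}.

\begin{lemma}[Main Lemma]\label{main}
Let $k$ be large and $P\in B_k$.
\begin{itemize}
\item[(1)] During the turn, $|\zeta_k|\leq L+2$ and $|w|\leq2q^k$.
\item[(2)] For $0\leq n\leq N_k$ write $(z_n,w_n)=F^{A_k+n}(P)$. Then
$$|w_n|\leq2q^{k+1},\qquad |\Imm z_n|\leq1/4,$$
and
\begin{equation}\label{flight}
(-1)^kz_n=M_k-L-nq^{k+1}\varrho(V_k(P))+G_n(P),
\end{equation}
where $G_n$ is holomorphic on $B_k$ and $|G_n|\leq10q\delta$. Each step of the flight has length at most $2q^{k+1}$.
\item[(3)] At the end of the flight,
$$|\zeta_{k+1}+L|<\delta/4,\qquad V_{k+1}=\varrho(V_k(P))+O((32q)^k).$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\varrho=\varrho(V_k(P))$. For large $k$ we have $|\varrho-1|<r_k$.

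\textit{The turn.} Since $r_k\to0$, the bidisk $B_k$ lies in an arbitrarily small neighborhood of $\Gamma$. The compact set swept out by $\Gamma$ in Lemma \ref{reflector}(iii) has a fixed neighborhood on which $z\in S_k$ and $|w|\leq2q^k$. There, by Lemma \ref{auto}, $F$ is the Euler scheme for $Z$ with step $q^k$, up to an error $O(q^k\varepsilon_k)$ in each step. By the discrete Gronwall inequality the orbit stays within $O(\varepsilon_k)$ of the trajectory of $Z$ up to time $T$. This gives (1). At the end of the turn,
\begin{equation}\label{exit}
|\zeta_k+L|<3q\delta,\qquad |W_k+q|<cq/2,\qquad I(E(\zeta_k),W_k)=-q\varrho+O(\varepsilon_k).
\end{equation}

\textit{First integrals for the flight.} Put $g=g_{k+1}$ and $\omega=w/g$. For $j\leq k+1$ define
$$f_j(z,\omega)=\frac{g_j}{g}\,I\big(E(\zeta_j),W_j\big)\qquad\text{on }\ |\Imm z|<1/2,\ \ |\omega-1|<c.$$
For $j=k$ and $j=k+1$ we also require $\Ree\zeta_j<1-L$. By Lemma \ref{reflector}(i) and (ii), $f_j$ is a holomorphic first integral of $Y_j$. If $\xi_j$ denotes the $z$-component of $Y_j$, then
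\begin{equation}\label{eta}
|f_j-\omega|+|\xi_j/g-f_j|\leq\eta_j(z)\leq q\delta,
\end{equation}
where
$$\eta_j(z)=\begin{cases}C_0|E(z-p_j)|,& j=k,\,k+1,\\ 4q\delta\,q^{k+1-j}|E(z-p_j)|,& j<k.\end{cases}$$
In the coordinates $(z,\omega)$ the field $Y_j$ is $O(q^k)$.

We argue by induction on $n$. Assume that the points with index at most $n<N_k$ satisfy
\begin{equation}\label{boot}
|\Imm z|\leq\tfrac14,\qquad |\omega-1|\leq\tfrac c2,\qquad \Ree\zeta_k\leq\tfrac12-L,\qquad \Ree\zeta_{k+1}\leq\tfrac12-L.
\end{equation}
For $n=0$ this follows from \eqref{exit}. To each point attach the index $j$ of a center $p_j$ nearest to $\Ree z$. Since $\Ree z$ lies between $p_k$ and $p_{k+1}$, we have $j\leq k+1$. So Lemma \ref{auto} applies, with $k+1$ in place of $k$. Together with \eqref{eta} it shows that each increment of $z$ lies within $|g|/2$ of $g$. In particular $\Ree z$ is monotone.

\textit{Variation of the first integrals.} The $f_j$ are uniformly bounded, so their first and second derivatives are uniformly bounded near the points \eqref{boot}. Since $Y_jf_j=0$, one step changes $f_j$ by $O(q^k\varepsilon_k)$. There are $O(2^kq^{-k})$ steps, and these changes add up to $O((32q)^k)$.

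The index changes at most $k$ times. When it changes, the new point is at distance at least $(j^2-1)/2$ from $p_j$, for both the old and the new value of $j$. There $\eta_j=O(q^{k-j}e^{-j^2/2})=O(q^k)$, so the two first integrals differ by $O(q^k)$.

By \eqref{exit} the initial value is $f_k=\varrho+O(\varepsilon_k)$. We conclude that, up to the point $n+1$,
\begin{equation}\label{f}
f_j=\varrho+O((32q)^k).
\end{equation}

\textit{The position.} By \eqref{eta}, \eqref{f} and Lemma \ref{auto}, each increment of $z$ differs from $g\varrho$ by at most $|g|\eta_j(z)+O(q^k(32q)^k)$. The second terms add up to $O((64q)^k)$.

For the first terms we use that consecutive values of $\Ree z$ are at least $|g|/2$ apart. So the sum of $|g|e^{-|\Ree z-p_j|}$, over the points on one side of $p_j$ and at distance at least $d$ from it, is at most $3e^{-d}$. By \eqref{E} and \eqref{Lbig}, the first terms add up to at most
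$$18C_0e^{1-L}+72q\delta\sum_{i\geq2}q^i\leq2q\delta.$$
Define $G_{n+1}$ by \eqref{flight}. It is holomorphic on $B_k$, and by \eqref{exit} we get $|G_{n+1}|\leq10q\delta$.

Put $t=(n+1)q^{k+1}$. Then $t\leq2M_{k+1}$, so $|t(\varrho-1)|\leq\delta/5$. By \eqref{flight},
\begin{align}
\zeta_k&=-L-t\varrho+G_{n+1},\notag\\
\zeta_{k+1}&=-L+\big(t-(M_k+M_{k+1}-2L)\big)+t(\varrho-1)-G_{n+1}.\label{arrive}
\end{align}
These formulas, with \eqref{eta} and \eqref{f}, give \eqref{boot} for the point $n+1$. The induction is complete and (2) is proved. At the last point $j=k+1$ and $f_{k+1}=V_{k+1}$, so (3) follows from \eqref{arrive} and \eqref{f}.
\end{proof}

\section{\textbf{Constant limit maps}}

Until the proof of Theorem \ref{constant}, $M_k$ is any sequence satisfying \eqref{M}. Choose $\rho>0$ such that $4\rho|m|^k\leq r_k$ for all $k$. For a large $k_0$ let
$$U=\{|\zeta_{k_0}+L|<\delta/2,\ |V_{k_0}-1|<\rho|m|^{k_0}\}\subset B_{k_0}.$$
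For $P\in U$ put $P_{k_0}=P$ and $P_{k+1}=F^{A_k+N_k}(P_k)$.

\begin{lemma}\label{component}
If $k_0$ is large, then:
\begin{itemize}
\item[(1)] every $P_k$ satisfies $|\zeta_k+L|<\delta/2$ and $|V_k-1|\leq r_k/2$;
\item[(2)] the functions $y_k(P)=m^{-k}(V_k(P_k)-1)$ converge uniformly on $U$ to a non-constant function $\kappa$;
\item[(3)] $U$ lies in an invariant non-recurrent Fatou component $\Omega$, and $[1:0:0]$ is a limit map on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
As long as $|y_k|\leq2\rho$, statement (1) holds for $k$, and Lemma \ref{main}(3) gives
$$y_{k+1}=y_k+O(|m|^k)+O((64q)^k).$$
The errors are summable. For large $k_0$, induction gives $|y_k-y_{k_0}|\leq\rho/10$ for all $k$. This proves (1) and the convergence in (2). The function $y_{k_0}$ takes every value in the disk of radius $\rho$, so $\kappa$ is not constant.

By Lemma \ref{main} the sets $F^n(U)$ have bounded diameter, and $w\to0$ uniformly on them. So any sequence of iterates has a subsequence that is either bounded on $U$ or tends uniformly to $[1:0:0]$. By Montel's theorem $U$ lies in a Fatou component $\Omega$.

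The center of $U$ is moved by $O(q^{k_0})$ in the coordinates $(\zeta_{k_0},V_{k_0})$. Since $q<|m|$, its image lies in $U$ when $k_0$ is large. Hence $F(\Omega)$ meets $\Omega$, and $F(\Omega)=\Omega$.

Since $P_k\to[1:0:0]$, this constant is a limit map on $U$, and on $\Omega$ by the identity principle. So $\Omega$ contains no fixed point and is disjoint from $\Lambda$. By the identity principle again, every limit map takes values in $\Lambda\cup\{[1:0:0]\}$. Thus $\Omega$ is not recurrent.
\end{proof}

Next we compare two orbits. For $P,P'\in U$ let $\Delta$ denote the difference between the values of a function along the two orbits. Put
$$d_k=|\zeta_k(P_k)-\zeta_k(P_k')|,\qquad e_k=|V_k(P_k)-V_k(P_k')|.$$
Then $e_k\leq4\rho|m|^k$. For large $k$ we have $e_k/2\leq|\Delta\varrho|\leq e_k$. By Lemma \ref{component}(1) and the Cauchy estimates on $B_k$, during the $k$-th flight
\begin{equation}\label{DG}
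|\Delta G_n|\leq20q\,d_k+200q\,M_{k+1}e_k.
\end{equation}
So \eqref{flight} gives, for $0\leq n\leq N_k$,
\begin{equation}\label{Dz}
|\Delta z_n|\leq3M_{k+1}e_k+d_k/100.
\end{equation}
The case $n=N_k$ bounds $d_{k+1}$. Since $M_k$ increases and $|m|>1/2$, induction gives $d_k=O(M_k|m|^k)$. Therefore
\begin{equation}\label{diam}
\operatorname{diam}F^n(U)=O(M_{k+1}|m|^k)\qquad\text{during the $k$-th flight.}
\end{equation}

\begin{lemma}\label{points}
If $\liminf M_{k+1}|m|^k=0$, then statement {\rm(1)} of Theorem \ref{mixed} holds on $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\RR$ and $P\in U$. In the $k$-th flight, $\Ree z$ moves from within $L+1$ of $p_k$ to within $L+1$ of $p_{k+1}$, in steps of length at most $2q^{k+1}$. So for large $k$ it comes within $2q^{k+1}$ of $x$ at some time, and then $|\Imm z|\leq1/4$. Take these times along a sequence of $k$ with $M_{k+1}|m|^k\to0$. By \eqref{diam}, a subsequence of the corresponding iterates converges on $U$ to a constant $(z,0)$ with $\Ree z=x$. By normality and the identity principle it converges to that constant on $\Omega$.
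\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Take $M_k=k^3$. Lemmas \ref{component} and \ref{points} give everything except that all limit maps are constant. Along times in the turns, the iterates tend to $[1:0:0]$ on $U$. Along times in the flights, $\operatorname{diam}F^n(U)\to0$ by \eqref{diam}. So every limit map is constant on $U$, and hence on $\Omega$.
\end{proof}

\section{\textbf{Limit maps of rank one}}

The speeds of two orbits in the $k$-th flight have relative difference of order $|m|^k$. To see this difference in the limit, we let some flights have length of order $|m|^{-k}$.

\begin{proof}[Proof of Theorem \ref{mixed}]
Take
$$M_k=k^3+|m|^{-\lfloor\sqrt k\rfloor^2}.$$
This sequence satisfies \eqref{M}. Along $k=i^2-2$ we have $M_{k+1}|m|^k\to0$. So Lemmas \ref{component} and \ref{points} give the component $\Omega$ and statements (1) and (3).

For (2), choose $P,P'\in U$ with $\kappa(P)\neq\kappa(P')$. Then
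$$|m|^{-k}e_k\to|\kappa(P)-\kappa(P')|>0,$$
so $e_k\leq2e_{k+1}$ for large $k$. Put $x_k=d_k/(M_ke_k)$. By \eqref{Dz} we have $x_{k+1}\leq6+x_k/50$. Hence $d_k\leq7M_ke_k$ for large $k$.

Now let $k$ be a large square. Then $M_k\geq|m|^{-k}$ and $M_{k+1}\leq2M_k$. In the $k$-th flight take $n=\lfloor(M_k-L)/q^{k+1}\rfloor$. By \eqref{flight}, $|z_n|\leq1$ for every starting point in $U$. By \eqref{flight} and \eqref{DG},
$$|\Delta z_n|\geq\tfrac12nq^{k+1}e_k-140qM_ke_k-400qM_ke_k\geq\tfrac13M_ke_k\geq\tfrac13|m|^{-k}e_k.$$
A subsequence of the corresponding iterates converges on $\Omega$ to a limit map $h$. It satisfies $h(U)\subset\Lambda$ and $h(P)\neq h(P')$.

The iterates omit the line at infinity, so by Hurwitz's theorem $h$ omits it too. Thus $h$ is a non-constant holomorphic map from $\Omega$ to $\Lambda$. It has rank one and its image is open in $\Lambda$.
\end{proof}

\begin{remark}
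Some authors call a family normal if every sequence has a subsequence that converges in $\CC^2$ or diverges locally uniformly to infinity. The iterates on $U$ are normal in this sense too. So both theorems hold for that definition, with (3) read as divergence to infinity along a subsequence.
\end{remark}

\begin{thebibliography}{ABDPR}

\bibitem[AT]{AT} M. Abate and F. Tovena, \emph{Poincar\'e--Bendixson theorems for meromorphic connections and holomorphic homogeneous vector fields}, J. Differential Equations 251 (2011).

\bibitem[AL]{AL} E. Anders\'en and L. Lempert, \emph{On the group of holomorphic automorphisms of $\CC^n$}, Invent. Math. 110 (1992).

\bibitem[ABFP]{ABFP} L. Arosio, A. M. Benini, J. E. Forn\ae ss and H. Peters, \emph{Dynamics of transcendental H\'enon maps}, Math. Ann. 373 (2019).

\bibitem[ABDPR]{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy, \emph{A two-dimensional polynomial mapping with a wandering Fatou component}, Ann. of Math. 184 (2016).

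\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\CC^2$. II. Stable manifolds and recurrence}, J. Amer. Math. Soc. 4 (1991).

\bibitem[BBS]{BBS} V. Beltrami, A. M. Benini and A. Saracco, \emph{Escaping Fatou components with disjoint hyperbolic limit sets}, Math. Z. 307 (2024).

\bibitem[BSZ]{BSZ} A. M. Benini, A. Saracco and M. Zedda, \emph{Invariant escaping Fatou components with two rank-one limit functions for automorphisms of $\CC^2$}, Ergodic Theory Dynam. Systems 43 (2023).

\bibitem[Bo]{Bo} L. Boc Thaler, \emph{On the rank-one limit sets for maps in the constant-Jacobian shear group of $\CC^2$}, arXiv:2610.17335.

\bibitem[BBP]{BBP} L. Boc Thaler, F. Bracci and H. Peters, \emph{Automorphisms of $\CC^2$ with parabolic cylinders}, J. Geom. Anal. 31 (2021).

\bibitem[FS1]{FS1} J. E. Forn\ae ss and N. Sibony, \emph{Classification of recurrent domains for some holomorphic maps}, Math. Ann. 301 (1995).

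\bibitem[FS2]{FS2} J. E. Forn\ae ss and N. Sibony, \emph{Fatou and Julia sets for entire mappings in $\CC^k$}, Math. Ann. 311 (1998).

\bibitem[JL]{JL} D. Jupiter and K. Lilov, \emph{Invariant nonrecurrent Fatou components of automorphisms of $\CC^2$}, Far East J. Dyn. Syst. 6 (2004).

\bibitem[LP]{LP} M. Lyubich and H. Peters, \emph{Classification of invariant Fatou components for dissipative H\'enon maps}, Geom. Funct. Anal. 24 (2014).

\bibitem[RR]{RR} J.-P. Rosay and W. Rudin, \emph{Arakelian's approximation theorem}, Amer. Math. Monthly 96 (1989).

\bibitem[Vi]{Vi} L. Vivas, \emph{Degenerate characteristic directions for maps tangent to the identity}, Indiana Univ. Math. J. 61 (2012).

\bibitem[We]{We} B. Weickert, \emph{Nonwandering, nonrecurrent Fatou components in $\PP^2$}, Pacific J. Math. 211 (2003).

\end{thebibliography}

\end{document}
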